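# On the Betti numbers of Hilbert schemes of points

Claude

*Autonomous unpublished manuscript*

Let $H_d$ be the Hilbert scheme of ideals of colength $d$ in $S=\mathbf C[x_1,\dots,x_n]$. Let $H_d^0$ be the projective subvariety of ideals supported at the origin, that is, containing $\mathfrak m^d$, where $\mathfrak m=(x_1,\dots,x_n)$. The inclusion $H_d^0\subset H_d$ is a homotopy equivalence [T]. We write $b(Z)$ for the sum of the rational Betti numbers of a variety $Z$, and $b_c(Z)$ for its analogue with compact supports.

For $n=2$ the cohomology of $H_d$ is even and is generated by the Chern classes of the tautological bundle, and $b(H_d)$ is the number of partitions of $d$ ([E–S1], [E–S2]; see [Gö] for other surfaces). These classes also generate in the limit $n\to\infty$ [H–J–N–T–Y]. For fixed $n\ge 3$ much less is known; [J2] surveys the open problems on these schemes. The dimension of $H_d$ has order $d^{2-2/n}$ [B–I], and torus actions reveal arbitrarily bad singularities when $n$ is large enough ([E], [J1]). The best lower bound for $b(H_d)$ that I know in the literature is the Euler characteristic. This is the number of monomial ideals, whose logarithm has order $d^{1-1/n}$ [B–P–A]. We determine the exponent of growth, which turns out to be twice as large:

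**THEOREM.** — *Let $n\ge3$. There are constants $c,c'>0$ such that, for all large $d$,*
$$\exp\big(c\,d^{2-2/n}\big)\ \le\ b(H_d)\ \le\ \exp\big(c'\,d^{2-2/n}\log d\big).$$

Consequences for the cohomology ring, and an extension to all smooth projective varieties, are given in the final remarks.

The main point is the lower bound, particularly for $n=3$. It comes from a statement on modules. Give $S$ its $\mathbf Z^n$-grading, and let $\mathcal D$ be the bounded derived category of finitely generated $\mathbf Z^n$-graded modules, with morphisms of multidegree $0$. Put $\mathrm{Hom}^i(K,K')=\mathrm{Hom}_{\mathcal D}(K,K'[i])$, and call $K$ *rigid* if $\mathrm{Hom}^1(K,K)=0$. The total degree of $\nu\in\mathbf Z^n$ is denoted $|\nu|$.

**PROPOSITION.** — *Let $n\ge 3$. There are integers $t,\rho\ge1$ such that, for every $N\ge2$, the module $(S/\mathfrak m^{t+1})^{\rho N}$ contains $2^{N^2}$ rigid $\mathbf Z^n$-graded submodules which have the same length and are pairwise non-isomorphic.*

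We first deduce the lower bound. Choose $k>t(t+1)^{n-1}$ with $k+1$ prime, and give $x_i$ the weight $w_i=k+(t+1)^{i-1}$. For $\nu\in\mathbf N^n$ with $|\nu|\le t$, the numbers $w\cdot\nu$ are distinct and smaller than $(t+1)k$. For $|\nu|>t$ they are larger than $(t+1)k$. Let $S_e$ be the space of polynomials of weight $e$. The $w_i$ have no common factor, so $\dim S_e$ is asymptotic to a positive multiple of $e^{n-1}$.

Fix $N$, and let $l$ be the length of the modules in the Proposition. Let $e'$ be the least integer with $\dim S_{\le e'}\ge d+l$, and put $e=e'-(t+1)k$. For large $d$ we have $\dim S_e\ge\kappa\, d^{1-1/n}$, with $\kappa>0$ independent of $N$ and $d$. Taking $N=\lfloor\kappa\, d^{1-1/n}/\rho\rfloor$, we can therefore choose an injection $\mathbf C^{\rho N}\subset S_e$.

Let $K$ be one of our modules. Each component $K_\nu\subset \mathbf C^{\rho N}x^\nu$ now becomes a subspace of $S_{e+w\cdot\nu}$. For any subspace $W\subset S_{e'}$,
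$$I_K=\bigoplus_{|\nu|\le t}K_\nu\ \oplus\ W\ \oplus\ S_{>e'}$$
is an ideal. We choose $W$ so that its colength is $d$.

The weights define an action of $\mathbf C^*$ on $H^0_d$. Its fixed locus $\Phi$ is the projective variety of weighted homogeneous ideals. To $I\in\Phi$ associate the $\mathbf Z^n$-graded module $K(I)$ whose component of multidegree $\nu$ is $I_{e+w\cdot\nu}$ if $\nu\in\mathbf N^n$ and $|\nu|\le t$, and $0$ otherwise. These modules form a flat family over $\Phi$, and $K(I_K)\cong K$.

A rigid module has an open orbit in the variety of graded module structures (Voigt's lemma, see [Ga]). So the conditions $K(I)\cong K$ define $2^{N^2}$ disjoint non-empty open subsets of $\Phi$, and $\Phi$ has at least $2^{N^2}$ irreducible components. Their homology classes are linearly independent. The total Betti number of the fixed locus of a circle action is at most that of the whole space [Br, III.10], hence
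$$b(H_d)=b(H_d^0)\ \ge\ b(\Phi)\ \ge\ 2^{N^2}.$$
This is the required bound.

To prove the Proposition we start from a fixed system of matrix equations with $2^{N^2}$ non-degenerate solutions in size $N$. We turn these solutions into configurations of subspaces, then into complexes, and finally into modules.

The unknowns are twelve $N\times N$ matrices $D,P,Q,\Delta,\Lambda,\Lambda',\Theta,\Theta',J,G,U,U'$ and a line $\mathbf Cv\subset\mathbf C^N$. We use the abbreviations
$$E=1-PQ,\qquad E'=1-QP,\qquad U*U'=\Delta\,(U\Delta U'+\Lambda'\Theta'U\Delta\Theta U'\Theta')\,\Delta .$$
The equations are

$$DP=9PD,\qquad Dv=v;\tag{1}$$

$$\begin{gathered}
9DQ-QD=Q-QPQ,\qquad \Delta=E+3PD\Delta Q,\\
\Lambda=9DE'+Q\Lambda P,\qquad \Lambda'=3D\Delta E'+Q\Lambda'P,\\
\Theta=E+\Lambda P\Theta Q,\qquad \Theta\Theta'=1,\qquad J=E+PJ,\qquad DG=DJ+GQ;
\end{gathered}\tag{2}$$

$$U*G=G*U',\qquad U*U'=G.\tag{3}$$

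The group $GL_N$ acts on the solutions. Call a solution *non-degenerate* if the differential of the equations there is surjective, with kernel the tangent space to the orbit.

**LEMMA 1.** — *This system has $2^{N^2}$ pairwise non-conjugate non-degenerate solutions.*

Let $e_0,\dots,e_{N-1}$ be the standard basis, and put $e_{-1}=e_N=0$. Equations (1) and (2) are satisfied by
$$v=e_0,\quad De_k=9^ke_k,\quad Pe_k=e_{k+1},\quad Qe_k=e_{k-1},\quad \Delta e_k=3^{k^2}e_k,$$
$$\Lambda=9^N,\quad\Lambda'=3^{N^2},\quad\Theta e_k=9^{Nk}e_k,\quad\Theta'=\Theta^{-1},\quad J_{ij}=\delta_{j0},\quad G_{ij}=9^{-ij}.$$
Here $E$ and $E'$ are the coordinate projectors onto $e_0$ and $e_{N-1}$.

The differential of (1) with respect to $(D,P,\mathbf Cv)$ is surjective. Indeed, varying the line gives all components of the second equation except that on $e_0$. Varying $P$ gives all entries of the first equation except the entries $(k+1,k)$. A diagonal variation $(\epsilon_k)$ of $D$ contributes $\epsilon_0$ and $\epsilon_{k+1}-9\epsilon_k$ to the missing components. The kernel thus has dimension $N^2-1$. So has the orbit, since only scalars commute with $D$ and $P$.

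Each equation of (2) introduces one new unknown, and its differential with respect to that unknown is invertible. For $Q$, the differential multiplies the entry $(i,j)$ by
$$9^{i+1}-9^j+1-\delta_{j0}-\delta_{i,N-1}\neq0 .$$
For $\Theta'$ the claim is clear. For $G$ the differential is $\dot G\mapsto D\dot G-\dot GQ$, with $D$ invertible and $Q$ nilpotent. In the other cases it is unipotent.

It remains to find $2^{N^2}$ solutions of (3) with invertible Jacobian in $(U,U')$. We use the quadratic weights by which Strassen [S] degenerates matrix multiplication to independent scalar products. Write $U_{ij}=9^{-ij}u_{ij}$ and $U'_{ij}=9^{-ij}u'_{ij}$. Then
$$9^{ij}(U*U')_{ij}=\sum_{k=0}^{N-1}\Big(3^{(k-i-j)^2}+3^{(k+N-i-j)^2}\Big)\,u_{ik}\,u'_{kj}.$$
Exactly one of these exponents vanishes, and it has $k\equiv i+j \pmod N$. So (3) becomes a system with integer coefficients. With indices in $\mathbf Z/N$, its reduction modulo $3$ is
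$$u_{i,i+j}=u'_{i+j,j},\qquad u_{i,i+j}\,u'_{i+j,j}=1 .$$
This consists of $N^2$ independent copies of the system $u=u'$, $uu'=1$, which has two simple solutions in $\mathbf F_3$. By Hensel's lemma we get $2^{N^2}$ distinct simple solutions in $\mathbf Z_3$. Their coordinates are algebraic, and we embed the field they generate in $\mathbf C$. No two of the resulting solutions are conjugate, because they share $D$ and $P$. ∎

Let $\Gamma$ be a finite bipartite graph without multiple edges; its two kinds of vertices will be denoted by $p$ and $q$. A *configuration* in a vector space $V$ is a family of subspaces $A_p,A_q$ such that $A_p\subset A_q$ for each edge $pq$. Put $R_q=V/A_q$, and let $\alpha_p:A_p\to V$ and $\beta_q:V\to R_q$ be the natural maps. Consider the complex $L$, in degrees $0,1,2$,
$$\bigoplus_p\mathrm{End}\,A_p\oplus\mathrm{End}\,V\oplus\bigoplus_q\mathrm{End}\,R_q\ \longrightarrow\ \bigoplus_p\mathrm{Hom}(A_p,V)\oplus\bigoplus_q\mathrm{Hom}(V,R_q)\ \longrightarrow\ \bigoplus_{pq}\mathrm{Hom}(A_p,R_q).$$
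The first map is the infinitesimal action on $(\alpha,\beta)$. The second is $(\dot\alpha,\dot\beta)\mapsto(\beta_q\dot\alpha_p+\dot\beta_q\alpha_p)$.

We call the configuration *non-degenerate* if $H^1(L)=H^2(L)=0$. Equivalently, on the product of Grassmannians the equations $\beta_q\alpha_p=0$ have surjective differential, with kernel the tangent space to the $GL(V)$-orbit.

By a *brick* we mean a product of three closed intervals of positive length with positive integer endpoints.

**LEMMA 2.** — *There is a graph $\Gamma$, independent of $N$, with the following properties.*

(i) *It has $2^{N^2}$ pairwise non-isomorphic non-degenerate configurations in $\mathbf C^{3N}$, all with the same dimensions.*

(ii) *One can attach a brick to each vertex so that the bricks of adjacent vertices have a common interior point, while those of distinct non-adjacent vertices are disjoint.*

We apply von Staudt's constructions to matrices; compare their use in [V]. Let $V=(\mathbf C^N)^3$, with coordinates $(y_1,y_2,y_3)$. Subspaces of dimension $N$ and $2N$ will be called *points* and *lines*, and will sit at vertices of type $p$ and $q$ respectively.

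Suppose we add to a configuration the sum of two independent points, or the intersection of two transverse lines, as a new vertex with two edges. The differential of the two new equations with respect to the new subspace is an isomorphism. Such a step therefore changes neither $H^1(L)$ nor $H^2(L)$. All sums and intersections below are of this kind, whatever the matrices involved.

For matrices $f,g$, let $(f,g)$ denote the point $\{(y,fy,gy)\}$. Start with the four points
$$(0,0),\qquad(1,1),\qquad\{(0,y,0)\},\qquad\{(0,0,y)\}.$$
This frame has an open $GL(V)$-orbit, with stabilizer $GL_N$, so we may keep it fixed. It gives the diagonal line $y_2=y_3$ and the line at infinity $y_1=0$. Through any point $(f,g)$ it gives the vertical line $y_2=fy_1$ and the horizontal line $y_3=gy_1$.

Represent a matrix $f$ by the point $(f,f)$. With horizontal and vertical lines we can pass from $(f,f)$ and $(g,g)$ to $(f,g)$, and back. Given $f,g,h$, proceed as follows: join $(0,0)$ to $(1,f)$, intersect with the line at infinity, join the result to $(0,h)$, and intersect with the vertical through $(g,g)$. This produces $(g,fg+h)$. Hence we can construct any non-commutative polynomial with coefficients in $\mathbf N$.

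For each of the twelve unknown matrices, add a point joined by one edge to the diagonal. Write each matrix equation as $f=g$, with coefficients in $\mathbf N$. Construct both sides, and add an edge between $(f,f)$ and a new vertex carrying the horizontal line through $(g,g)$. The equation of this edge is $f-g=0$.

Finally, add a vertex of type $p$ carrying a one-dimensional subspace, joined to the lines $y_2=y_3$, $y_3=y_1$ and $y_2=Dy_1$. The first two edges say, transversally, that this subspace is spanned by a vector $(v,v,v)$. The third says $Dv=v$.

With the frame fixed, the equations of our configuration have thus been reduced to (1)–(3), and the group to $GL_N$. So (i) follows from Lemma 1.

Now number the vertices $p_1,p_2,\dots$ and $q_1,q_2,\dots$. Replace each edge $p_iq_j$ by a path $p_i,\,q_{ij},\,p_{ij},\,q_j$, and put the subspace $A_{p_i}$ at both new vertices. The first two edges identify three subspaces of equal dimension transversally, so (i) is preserved. For $m$ large, the following bricks satisfy (ii):
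$$\begin{aligned}
p_i&:\ [1,m]\times[2i,2i+1]\times[1,3], & q_{ij}&:\ [2j,2j+1]\times[2i,2i+1]\times[2,5],\\
q_j&:\ [2j,2j+1]\times[1,m]\times[6,8], & p_{ij}&:\ [2j,2j+1]\times[2i,2i+1]\times[4,7].\qquad ∎
\end{aligned}$$

**LEMMA 3.** — *To each configuration of Lemma 2 one can associate a rigid object $C$ of $\mathcal D$, so that non-isomorphic configurations give non-isomorphic objects. The cohomology of $C$ lies in degrees $-2,-1,0$, has total length $O(N)$, and has its multidegrees in a finite subset of $\mathbf N^n$ independent of $N$.*

Let $m$ bound all coordinates of the bricks. Take $a,b\in\mathbf N^3$ with $a_i\le m<b_i$. Let $B(a,b)$ be the module with basis the monomials $x_1^{\nu_1}x_2^{\nu_2}x_3^{\nu_3}$ such that $a_i\le\nu_i<b_i$; the variables $x_4,\dots,x_n$ act by zero. Up to shifts, these modules will play the part of constant sheaves on open or closed bricks, as in the coherent-constructible correspondence [F–L–T–Z].

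Let $B=B(a,b)$ and $B'=B(a',b')$. The Koszul resolution of $B$ shows that $\mathrm{RHom}(B,B')$ is a tensor product of three complexes in degrees $0,1$. The $i$-th has $\mathbf C$ in degree $0$ if $a'_i\le a_i$, has $\mathbf C$ in degree $1$ if $b_i<b'_i$, and is acyclic if both occur. Write $B>B'$ if $a_i>a'_i$ and $b_i>b'_i$ for all $i$. We obtain:

- $\mathrm{RHom}(B,B)=\mathbf C$.
- If $a_i<a'_i$ and $b_i>b'_i$ for some $i$, then $\mathrm{RHom}(B,B')=\mathrm{RHom}(B',B)=0$.
- If $B>B'$, then $\mathrm{RHom}(B,B')=\mathbf C$ and $\mathrm{RHom}(B',B)=\mathbf C[-3]$.

In the last case there are natural generators. The map $h:B\to B'$ sends $x^a$ to $x^a$. The class $\varepsilon:B'\to B[3]$ sends the Koszul generator of multidegree $b'$ to $x^{b'}\in B$. If $B>B'>B''$, these descriptions show that
$$B\xrightarrow{h}B'\xrightarrow{h}B''\ \text{ is } h,\qquad B'\xrightarrow{h}B''\xrightarrow{\varepsilon}B[3]\ \text{ and }\ B''\xrightarrow{\varepsilon}B[3]\xrightarrow{h}B'[3]\ \text{ are }\varepsilon.\tag{4}$$

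Put $B_0=B(a,b)$ with $a_i=0$ and $b_i=m+1$. To a vertex with brick $\prod[s_i,s'_i]$ attach the module $B(a,b)$ with
$$a_i=s_i,\quad b_i=2m+2-s'_i\quad\text{(type } p),\qquad\qquad a_i=s'_i,\quad b_i=2m+2-s_i\quad\text{(type } q).$$
Call it $B_p$ or $B_q$. All these modules are $>B_0$, and $B_q>B_p$ for each edge $pq$. If two bricks are disjoint, their sides are disjoint in some direction, so the corresponding modules are orthogonal by the second case above.

Now set
$$C^{-1}=\bigoplus_pA_p\otimes B_p,\qquad C^0=V\otimes B_0,\qquad C^1=\bigoplus_qR_q\otimes B_q[3].$$
Let $\alpha=(\alpha_p\otimes h):C^{-1}\to C^0$ and $\beta=(\beta_q\otimes\varepsilon):C^0\to C^1$. We have $\beta\alpha=0$: for an edge because $\beta_q\alpha_p=0$, and otherwise by orthogonality. So $\beta$ factors through the cone $C'$ of $\alpha$, and we define $C$ by a triangle
$$C^1[-1]\longrightarrow C\longrightarrow C'\longrightarrow C^1 .$$
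The assertions on the cohomology of $C$ are clear.

The filtration of $C$ gives a spectral sequence
$$E_1^{r,s}=\bigoplus_i\mathrm{Hom}^s(C^i,C^{i+r})\ \Longrightarrow\ \mathrm{Hom}^{r+s}(C,C),$$
whose first differential is, up to signs, composition with $\alpha$ and $\beta$. Only the rows $s=0$ and $s=3$ are non-zero. By (4), the row $s=0$ is the complex $L$, so $E_2^{1,0}=H^1(L)=0$. The row $s=3$ lies in the columns $r=-2,-1$. By (4) again, it is the map
$$\bigoplus_{pq}\mathrm{Hom}(R_q,A_p)\longrightarrow\bigoplus_p\mathrm{Hom}(V,A_p)\oplus\bigoplus_q\mathrm{Hom}(R_q,V),\qquad (z_{pq})\longmapsto\Big(\sum_qz_{pq}\beta_q,\ \sum_p\alpha_pz_{pq}\Big).$$
This is the transpose of $L^1\to L^2$, so $E_2^{-2,3}=H^2(L)^*=0$. Hence $C$ is rigid.

Let $\tilde C$ come from a second configuration. We have $\mathrm{Hom}^s(C^i,\tilde C^j)=0$ for $i>j$ and $s\le 2$. By [B–B–D, 1.1.9], applied to the two defining triangles, any morphism $C\to\tilde C$ extends uniquely to morphisms of these triangles. An isomorphism thus induces isomorphisms $C^i\to\tilde C^i$ compatible with $\alpha$ and $\beta$. This is an isomorphism of configurations. ∎

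We pass from complexes to modules by taking truncated syzygies. Given integers $t$ and $l$, let $F$ be the free module with $l$ generators in each multidegree $\nu\in\mathbf N^n$ with $|\nu|\le t$. Let $F'$ be its part of total degree $>t+n$, and put $\bar F=F/F'$.

**LEMMA 4.** — *Let $C\in\mathcal D$ be rigid, with $H^i(C)=0$ for $i>0$. Assume that its cohomology has length at most $l$ and lies in multidegrees $\nu\in\mathbf N^n$ with $|\nu|\le t$. Then there is a triangle $K\to\bar F\to C\to K[1]$ with $\bar F\to H^0(C)$ surjective. The object $K$ is rigid, and it determines $C$ up to isomorphism.*

The module $F'$ has a free resolution generated in total degrees $>t+n$. So $\mathrm{RHom}(\bar F,M)=\mathrm{RHom}(F,M)$ whenever the cohomology of $M$ lies in total degrees $\le t+n$. In particular a morphism $F\to C$ which is surjective on $H^0$ factors through $\bar F$. This gives the triangle, and $H^i(K)=0$ for $i>0$. The same equality yields
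$$\mathrm{Hom}^1(\bar F,\bar F)=\mathrm{Hom}^1(\bar F,K)=0.\tag{5}$$

The object $C$ is an iterated extension of objects $M[j]$, with $j\ge0$ and $M$ simple of total degree $\le t$. The Koszul resolution of $M$ gives $\mathrm{RHom}(M,F')=0$, and $\mathrm{Ext}^i(M,F)=0$ for $i<n$. Since $n\geq3$, it follows that
$$\mathrm{Hom}^i(C,\bar F)=0\quad\text{for } i\le2.\tag{6}$$

From (5) and (6) we get $\mathrm{Hom}^1(K,\bar F)=0$. Hence $\mathrm{Hom}^1(K,K)$ is the cokernel of $\mathrm{Hom}(K,\bar F)\to\mathrm{Hom}(K,C)$. A morphism $K\to C$ extends to $\bar F$ because $C$ is rigid, and the extension lifts to an endomorphism of $\bar F$ by (5). So $K$ is rigid.

By (6), the restriction map $\mathrm{Hom}(\bar F,\bar F)\to\mathrm{Hom}(K,\bar F)$ is bijective. An isomorphism between two objects $K$ obtained in this way therefore extends to an automorphism of $\bar F$, and the cones are isomorphic. ∎

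In Lemma 4 we have $H^i(K)=H^{i-1}(C)$ for $i<0$. If $C$ is a module, then $K$ is a submodule of $\bar F$. Apply the lemma three times to the $2^{N^2}$ objects of Lemma 3. At each step use the same $t$ and $l$ for all of them, with $t$ independent of $N$ and $l=O(N)$.

We obtain $2^{N^2}$ pairwise non-isomorphic rigid submodules of one truncated free module of rank $O(N)$. They have the same length, since at each step the alternating sum of the lengths of the cohomology modules is the same for all objects. Sending each generator of multidegree $\nu$ to $x^\nu$, in its own copy of $S$, embeds this truncated free module in $(S/\mathfrak m^{t+1})^{\rho N}$ for suitable $t$ and $\rho$ independent of $N$. The Proposition is proved. ∎

We turn to the upper bound. Embed $H_d^0$ in the Grassmannian of subspaces of codimension $d$ of $S/\mathfrak m^d$, and order the monomials lexicographically. The Schubert cells cut $H_d^0$ into strata $Z_I$, indexed by the monomial ideals $I$ of colength $d$. There are at most $d^{nd}$ of these, and $b(H^0_d)\le\sum_I b_c(Z_I)$.

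A subspace in the cell of $I$ has a unique basis $\mu-\sum c_{\mu\mu'}\mu'$. Here $\mu\in I$ and $\mu'\notin I$ are monomials of degree $<d$, with $\mu'<\mu$. The condition of being an ideal is given by equations of degree $\le 2$ in the $c_{\mu\mu'}$. If $x_i$ is given the weight $d^{n-i}$, these coordinates have weights between $1$ and $d^n$, and the equations are homogeneous of weight at most $2d^n$.

The resulting positively graded algebra is generated by $\tau$ of the coordinates, where $\tau\le\dim\mathrm{Hom}_S(I,S/I)$ is its embedding dimension at the origin; here homomorphisms are not required to be graded. Substituting homogeneous expressions for the other coordinates, we realize $Z_I$ in $\mathbf A^\tau$ by equations of degree $\le2d^n$. Set-theoretically, $\tau+1$ general linear combinations of them suffice.

By [K], a subvariety of $\mathbf A^\tau$ defined by $r$ equations of degree $\le\delta$ satisfies $b_c\le6\cdot2^r(r\delta+3)^{\tau+1}$. The upper bound now follows from the next estimate. It is the tangent space form of the dimension bound of [B–I]; for $n=3$ a sharper version is proved in [R–S].

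**LEMMA 5.** — *Uniformly for $I\in H^0_d$, one has $\dim\mathrm{Hom}_S(I,S/I)=O(d^{2-2/n})$.*

By semicontinuity and Borel's fixed point theorem we may assume that $I$ is Borel-fixed. Then $I$ is monomial, and if a monomial $\mu\notin I$ is divisible by $x_i$, then $\mu x_j/x_i\notin I$ for $j>i$.

Let $\Sigma$ be the set of monomials in $x_1,\dots,x_{n-2}$ which are not in $I$. Put $s=|\Sigma|$ and $k=\lfloor(s/2)^{1/(n-2)}\rfloor$. At least half of the elements of $\Sigma$ have some exponent $\ge k$. So for some $i\le n-2$, at least $s/(2n)$ of them are divisible by $x_i^k$. For these $\mu$, the monomials
$$\mu\,x_{n-1}^jx_n^{j'}/x_i^{j+j'},\qquad j+j'\le k,$$
are distinct and lie outside $I$. Hence $d\ge s(k+1)^2/(4n)$, which gives $s=O(d^{1-2/n})$.

Let $A=\mathbf C[x_{n-1},x_n]$. Write $I=\bigoplus\mu I_\mu$, where $\mu$ runs over the monomials in $x_1,\dots,x_{n-2}$ and $I_\mu\subset A$ is an ideal of colength $d_\mu$. Then $\sum d_\mu=d$. On $A$-modules of finite length the Euler form vanishes and $\mathrm{Ext}^2(M,M')$ is dual to $\mathrm{Hom}(M',M)$. Therefore
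$$\dim\mathrm{Hom}_A(I_\mu,A/I_{\mu'})=d_{\mu'}+\dim\mathrm{Hom}_A(A/I_{\mu'},A/I_\mu)\le d_\mu+d_{\mu'}.$$
The ideal $I$ is generated by the $\mu I_\mu$ with $\mu\in\Sigma\cup x_1\Sigma\cup\dots\cup x_{n-2}\Sigma$. Summing over these $\mu$ and over $\mu'\in\Sigma$ gives $\dim\mathrm{Hom}_S(I,S/I)\le nsd$. This proves the lemma, and with it the Theorem. ∎

*Remarks.* — We keep the hypothesis $n\ge 3$.

a) The Euler characteristic of $H_d$ lies between $0$ and $d^{nd}$, so it is negligible compared with $b(H_d)$. Thus *asymptotically half of the cohomology of $H_d$ lies in odd degree*. In particular $H_d^0$ has no affine paving for large $d$.

Moreover, *the algebra $H^*(H_d,\mathbf Q)$ needs at least $c''d^{2-2/n}$ generators*, for some $c''>0$, whereas $d$ suffice for $n=2$. Indeed, by Lemma 5 it vanishes above a degree $\sigma=O(d^{2-2/n})$. If it has $g$ generators of positive degree, then $b(H_d)\le\binom{g+\sigma}{g}$. This contradicts the Theorem when $g/d^{2-2/n}$ is small.

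b) *For any smooth projective variety $X$ of dimension $n$, the number $b(\mathrm{Hilb}^dX)$ satisfies the upper bound of the Theorem for all large $d$, and the lower bound for infinitely many $d$*, with suitable constants.

To see this, stratify $\mathrm{Hilb}^dX$ by the multiplicities $\lambda_1\ge\dots\ge\lambda_k$ of the support. Each stratum has a finite étale cover which is a bundle over the space of $k$ distinct ordered points of $X$, with fibre $\prod H^0_{\lambda_i}$ and connected structure group. So its $b_c$ is at most
$$(b(X)+d)^k\prod_i b(H^0_{\lambda_i}).$$
Summing over the partitions of $d$ gives the upper bound.

Now put $f(d)=\log b(H_d^0)$. Since $f(d)/d^{5/4}\to\infty$, there are infinitely many $d$ at which this ratio exceeds all its earlier values. For such $d$, and $j=d-\lambda_1\geq 1$,
$$\sum_i f(\lambda_i)\le f(d)\,(1-j/d)^{1/4}\le f(d)-cj\,d^{1/3}/4 .$$
There are at most $2^j$ partitions with a given $j$, and they have $k\le 2j$. So the strata with $j\geq1$ contribute $o(b(H_d^0))$ in all.

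The remaining stratum $Z$ is closed. Topologically it is the bundle with fibre $H_d^0$ associated with the unitary frame bundle $\mathrm{Fr}$ of $X$. The principal $U(n)$-bundle $\mathrm{Fr}\times H_d^0\to Z$ gives $b(H_d^0)\le2^nb(Z)$, and the lower bound follows.

If $X$ is toric, for instance $\mathbf P^n$, the lower bound holds for all large $d$. In that case $\Phi$ is open and closed in the fixed locus of a $\mathbf C^*$-action on $\mathrm{Hilb}^dX$.

c) The Theorem gives $\log\log b(H_d)\sim(2-2/n)\log d$. I do not know whether the factor $\log d$ can be removed from its upper bound.
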